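# A short proof that Davydov–Yetter cohomology is relative Ext

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faitg, Gainutdinov and Schweigert proved that the Davydov–Yetter cohomology of an exact tensor functor between finite tensor categories is a relative Ext group of its centralizer. We give a short, self-contained proof. Every cochain of positive degree is uniquely divisible by one universal 1-cochain. Dividing a cocycle by it gives a primitive of that cocycle, after pullback along an epimorphism that splits in the target category. The theorem follows by the usual effaceability argument. The proof uses no monad, no iterated coend and no bar resolution.

## 1. The theorem

Let $k$ be any field. Categories and functors are $k$-linear, and tensor products are bilinear. As in [FGS], monoidal categories and functors are strict. We assume:

> **(H)** $\mathcal C$ is a finite abelian rigid monoidal category, $\mathcal D$ is an abelian monoidal category whose tensor product is right exact in each variable, and $F:\mathcal C\to\mathcal D$ is a right exact monoidal functor.

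Every exact tensor functor between finite tensor categories satisfies (H).

The letters $X,Y,Z,Q$ denote objects of $\mathcal C$. In formulas in $\mathcal D$ we omit $\otimes$ and $F$, and an object also stands for its identity morphism. Thus $VX$ means $V\otimes F(X)$, and $Xg$ means $\mathrm{id}_{F(X)}\otimes g$.

**Cochains.** For $V,W\in\mathcal D$, let $C^n(V,W)$ be the space of natural transformations
$$f_{X_1,\dots,X_n}:VX_1\cdots X_n\to X_1\cdots X_nW .$$
In particular $C^0(V,W)=\operatorname{Hom}_{\mathcal D}(V,W)$.

A *half-braiding* on $V$ is an element $\rho\in C^1(V,V)$ with invertible components such that $\rho_{X\otimes Y}=(X\rho_Y)\circ(\rho_XY)$. Its component $\rho_{\mathbf 1}$ is an invertible idempotent, so $\rho_{\mathbf 1}=\mathrm{id}$. The *centralizer* $\mathcal Z(F)$ has as objects the pairs $\mathsf V=(V,\rho^V)$, and as morphisms the morphisms of $\mathcal D$ that commute with the half-braidings. It is abelian, with kernels and cokernels computed in $\mathcal D$, because tensoring with the dualizable object $F(X)$ is exact.

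The *Davydov–Yetter cohomology* $H^\bullet_{\mathrm{DY}}(F;\mathsf V,\mathsf W)$ is the cohomology of $C^\bullet(V,W)$ with the differential
$$
\begin{aligned}
(\delta f)_{X_0,\dots,X_n}={}&(X_0f_{X_1,\dots,X_n})\circ(\rho^V_{X_0}X_1\cdots X_n)
+\sum_{i=1}^n(-1)^if_{X_0,\dots,X_{i-1}\otimes X_i,\dots,X_n}\\
&+(-1)^{n+1}(X_0\cdots X_{n-1}\rho^W_{X_n})\circ(f_{X_0,\dots,X_{n-1}}X_n).
\end{aligned}
$$

**Relative Ext** [ML, Ch. IX]. An *allowable epimorphism* is a morphism of $\mathcal Z(F)$ that has a section in $\mathcal D$. An object is *relatively projective* if morphisms out of it lift along allowable epimorphisms. A *relatively projective resolution* $\mathsf P_\bullet\to\mathsf V\to0$ is a resolution by such objects that is split exact in $\mathcal D$. One defines
$$\operatorname{Ext}^n_{\mathcal Z(F),\mathcal D}(\mathsf V,\mathsf W)=H^n\operatorname{Hom}_{\mathcal Z(F)}(\mathsf P_\bullet,\mathsf W).$$
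Such resolutions exist because the forgetful functor $\mathcal Z(F)\to\mathcal D$ has a left adjoint. For completeness we reprove this in Lemma 4.

> **Theorem A.** Assume (H). For all $\mathsf V,\mathsf W\in\mathcal Z(F)$ and all $n\ge0$,
> $$H^n_{\mathrm{DY}}(F;\mathsf V,\mathsf W)\cong\operatorname{Ext}^n_{\mathcal Z(F),\mathcal D}(\mathsf V,\mathsf W).$$

### Previous work

The cohomology is due to Davydov, Crane and Yetter, and the coefficients to Gainutdinov, Haferkamp and Schweigert [GHS]. For exact functors between finite tensor categories, Theorem A is the main theorem of Faitg, Gainutdinov and Schweigert [FGS, Thm. 1]. They extended it to right exact functors and non-finite targets in [FGS2, Thm. 3.3], and that version is the one used in the recent paper [FGSW]. For the identity functor with trivial coefficients there is also a description as Hochschild cohomology [EGNO, Prop. 7.22.7].

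The only proof of Theorem A that I have found in the literature goes through [GHS, Thm. 3.11]. It has five steps.

1. Make the coend $Z_F(V)=\int^X X^\vee VX$ into a monad.
2. Identify $\mathcal Z(F)$ with the category of $Z_F$-modules, following [DS, BV].
3. Rewrite the comonad bar complex as Beck's nonhomogeneous complex $\operatorname{Hom}(Z_F^nV,W)$.
4. Identify this with $C^\bullet(V,W)$, using the Fubini theorem for coends and a comparison of the differentials.
5. Recognize the comonad bar resolution as a relatively projective resolution [FGS, §2.4].

### What is new

The contribution of this paper is the proof in §3. It avoids the five steps above and does not compare $\delta$ with the differential of any resolution. In their place it uses one universal element $u$ and the identity
$$\delta f=u\cdot(\varepsilon\cdot f-\delta g)\qquad\text{for } f=u\cdot g .$$
The only outside results it uses are the Yoneda lemma and the standard lemma on double complexes with exact rows.

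Several ingredients are known. The object $T$ below is the coend of Day and Street [DS], with its usual half-braiding and counit. Lemma 2 is well known; compare [DPS]. The product of §2 appears, up to sign, in [FGS, Thm. 4.12], and Leibniz rules for related products are in [BBK]. The strategy is Grothendieck's effaceability argument [Gr], familiar from group cohomology.

Section 4 is not part of the argument for Theorem A. It shows that the same method gives short proofs of two refinements in [FGS]: the isomorphism at the level of complexes, and the formula for the Yoneda product.

## 2. Notation for cochains

For $f\in C^m(U,V)$ and $g\in C^n(V,W)$, define $f\cdot g\in C^{m+n}(U,W)$ by
$$(f\cdot g)_{X_1,\dots,X_m,Y_1,\dots,Y_n}=(X_1\cdots X_m\,g_{Y_1,\dots,Y_n})\circ(f_{X_1,\dots,X_m}\,Y_1\cdots Y_n).$$
This product is bilinear and associative. It means "first $f$, then $g$", so in degree zero $f\cdot g=g\circ f$.

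For $f$ of degree $m$ and $1\le i\le m$, put
$$(\partial_if)_{X_1,\dots,X_{m+1}}=f_{X_1,\dots,X_i\otimes X_{i+1},\dots,X_{m+1}},\qquad df=\sum_{i=1}^m(-1)^i\partial_if .$$
Thus $d=0$ in degree zero. The cochain $\partial_i(f\cdot g)$ equals $\partial_if\cdot g$ for $i\le m$, and $f\cdot\partial_{i-m}g$ for $i>m$. Hence
$$d(f\cdot g)=df\cdot g+(-1)^mf\cdot dg. \tag{1}$$

The definitions of §1 now read as follows. The half-braiding equation is
$$d\rho=-\rho\cdot\rho. \tag{2}$$
The differential of $f\in C^n(V,W)$ is
$$\delta f=\rho^V\cdot f+df+(-1)^{n+1}f\cdot\rho^W. \tag{3}$$
A map $\varphi:V\to W$ is a morphism of $\mathcal Z(F)$ if and only if $\rho^V\cdot\varphi=\varphi\cdot\rho^W$. Therefore
$$H^0_{\mathrm{DY}}(F;\mathsf V,\mathsf W)=\operatorname{Hom}_{\mathcal Z(F)}(\mathsf V,\mathsf W), \tag{4}$$
and, by (1) and (3),
$$\delta(\varphi\cdot g)=\varphi\cdot\delta g\qquad\text{for every morphism $\varphi$ of }\mathcal Z(F). \tag{5}$$

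## 3. Proof of Theorem A

**Lemma 1 (division).** *For each $V\in\mathcal D$ there are $T\in\mathcal D$ and $u\in C^1(V,T)$ such that*
$$C^n(T,W)\to C^{n+1}(V,W),\qquad g\mapsto u\cdot g,$$
*is bijective for all $W\in\mathcal D$ and all $n\ge0$.*

*Proof.* The case $n=0$ says that the functor $C^1(V,-)$ is representable, with universal element $u$. Let $Q$ be a projective generator of $\mathcal C$, and let $a_1,\dots,a_r$ be a basis of $\operatorname{End}(Q)$. Every object of $\mathcal C$ has a presentation by finite sums of copies of $Q$. Morphisms lift to these presentations, and $X\mapsto VX$ is right exact. So evaluation at $Q$ identifies $C^1(V,W)$ with
$$\{\phi:VQ\to QW\mid (a_iW)\circ\phi=\phi\circ(Va_i)\text{ for all }i\}.$$
By duality, $\operatorname{Hom}(VQ,QW)\cong\operatorname{Hom}(M,W)$ with $M=Q^\vee VQ$. Thus $C^1(V,-)$ is the kernel of a natural map $\operatorname{Hom}(M,-)\to\operatorname{Hom}(M^{\oplus r},-)$. By the Yoneda lemma this map comes from a morphism $M^{\oplus r}\to M$. Its cokernel $T$ represents $C^1(V,-)$.

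For general $n$, let $A=Y_1\cdots Y_n$ and $B\in\mathcal D$. The map
$$\operatorname{Hom}(TA,B)\to\operatorname{Nat}_X(VXA,\,XB),\qquad h\mapsto(Xh)\circ(u_XA), \tag{6}$$
is bijective: moving $A$ to the target by duality turns it into the case $n=0$ with $W=BA^\vee$.

Given $f\in C^{n+1}(V,W)$, take $B=AW$. For each $\mathbf Y=(Y_1,\dots,Y_n)$ we get a unique $g_{\mathbf Y}$ with $f_{X,\mathbf Y}=(Xg_{\mathbf Y})\circ(u_XA)$ for all $X$. If a morphism $\mathbf Y\to\mathbf Y'$ induces $a:A\to A'$, then $(aW)\circ g_{\mathbf Y}$ and $g_{\mathbf Y'}\circ(Ta)$ have the same image under (6), by naturality of $f$. They are therefore equal, and $g$ is natural. ∎

By "cancelling $u$" we mean using the injectivity in Lemma 1.

**Lemma 2.** *If $\tau\in C^1(T,T)$ satisfies $d\tau=-\tau\cdot\tau$ and $\tau_{\mathbf 1}=\mathrm{id}$, then $\tau$ is a half-braiding.*

*Proof.* We must invert $\tau_Y$. By rigidity there are $X$, $e:Y\otimes X\to\mathbf 1$ and $c:\mathbf 1\to X\otimes Y$ with $(eY)\circ(Yc)=\mathrm{id}$. Naturality of $\tau$ along $e$ and $c$ gives
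$$(eT)\circ(Y\tau_X)\circ(\tau_YX)=Te,\qquad (X\tau_Y)\circ(\tau_XY)\circ(Tc)=cT .$$
Put $\theta=(eTY)\circ(Y\tau_XY)\circ(YTc)$. The first equation gives $\theta\circ\tau_Y=(TeY)\circ(TYc)=\mathrm{id}$. The second gives $\tau_Y\circ\theta=(eYT)\circ(YcT)=\mathrm{id}$. ∎

**Proposition 3 (effacement).** *For each $\mathsf V\in\mathcal Z(F)$ there is an allowable epimorphism $\varepsilon:\mathsf T\to\mathsf V$ with the following property. For every $\mathsf W\in\mathcal Z(F)$ and every cocycle $f\in C^n(V,W)$ with $n\ge1$, the pullback $\varepsilon\cdot f$ is a coboundary.*

*Proof.* Write $\rho=\rho^V$ and take $T,u$ from Lemma 1. By that lemma there are unique $\tau\in C^1(T,T)$ and $\varepsilon\in C^0(T,V)$ with
$$u\cdot\tau=-du,\qquad u\cdot\varepsilon=\rho. \tag{7}$$
The first equation says that $(u\cdot\tau)_{X,Y}=u_{X\otimes Y}$.

*The cochain $\tau$ is a half-braiding.* We have $(ddu)_{X,Y,Z}=u_{X\otimes Y\otimes Z}-u_{X\otimes Y\otimes Z}=0$. So (1) and (7) give
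$$u\cdot d\tau=du\cdot\tau-d(u\cdot\tau)=-u\cdot\tau\cdot\tau .$$
Setting $Y=\mathbf 1$ in the first equation of (7) gives $u\cdot\tau_{\mathbf 1}=u$. Cancel $u$ in both equations and apply Lemma 2. Put $\mathsf T=(T,\tau)$.

*The map $\varepsilon$ is an allowable epimorphism.* By (1), (2) and (7),
$$u\cdot\tau\cdot\varepsilon=-d(u\cdot\varepsilon)=\rho\cdot\rho=u\cdot\varepsilon\cdot\rho .$$
Cancelling $u$ shows that $\varepsilon$ is a morphism $\mathsf T\to\mathsf V$. It has a section in $\mathcal D$, since $\varepsilon\circ u_{\mathbf 1}=\rho_{\mathbf 1}=\mathrm{id}$.

*The pullback is a coboundary.* Write $f=u\cdot g$ with $g\in C^{n-1}(T,W)$. Then $df=-u\cdot(\tau\cdot g+dg)$, so (3) gives
$$\delta f=\rho\cdot f-u\cdot\bigl(\tau\cdot g+dg+(-1)^ng\cdot\rho^W\bigr)=u\cdot(\varepsilon\cdot f-\delta g).$$
Since $\delta f=0$, cancelling $u$ gives $\varepsilon\cdot f=\delta g$. ∎

**Proof of Theorem A.** Suppose first that $\mathsf V$ is relatively projective. Then $\varepsilon$ has a section $\sigma$ in $\mathcal Z(F)$. By Proposition 3 and (5), every cocycle $f$ of positive degree satisfies
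$$f=\sigma\cdot\varepsilon\cdot f=\sigma\cdot\delta g=\delta(\sigma\cdot g).$$
Hence $H^n_{\mathrm{DY}}(F;\mathsf V,\mathsf W)=0$ for $n\ge1$.

Now let $\mathsf V$ be arbitrary, and let $\mathsf P_\bullet\to\mathsf V$ be any relatively projective resolution. By (5), the spaces $K^{p,q}=C^q(P_p,W)$ form a first-quadrant double complex. Its augmented rows
$$0\to C^q(V,W)\to C^q(P_0,W)\to C^q(P_1,W)\to\cdots$$
are exact, because $C^q(-,W)$ is an additive functor on $\mathcal D$ and the resolution is split exact in $\mathcal D$. Its augmented columns
$$0\to\operatorname{Hom}_{\mathcal Z(F)}(\mathsf P_p,\mathsf W)\to C^0(P_p,W)\to C^1(P_p,W)\to\cdots$$
are exact by (4) and the previous paragraph.

If the augmented rows (or columns) of a first-quadrant double complex are exact, then the augmentation is a quasi-isomorphism to the total complex [We, §2.7]. So both maps in
$$C^\bullet(V,W)\longrightarrow\operatorname{Tot}K\longleftarrow\operatorname{Hom}_{\mathcal Z(F)}(\mathsf P_\bullet,\mathsf W)$$
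are quasi-isomorphisms. Taking cohomology proves the theorem. ∎

**Remark.** Finiteness of $\mathcal C$ was used only in the first paragraph of the proof of Lemma 1. Some such input is necessary, even when the forgetful functor has a left adjoint. Take $k=\mathbb F_p$ and $\Gamma=\mathbb Q/\mathbb Z$, and let $F:\mathrm{vec}_\Gamma\to\mathrm{vec}$ forget the grading on finite-dimensional $\Gamma$-graded spaces. Then $\mathcal Z(F)$ consists of the finite-dimensional representations of $\Gamma$. These are all trivial, since $\Gamma$ has no nontrivial finite quotient. So the forgetful functor is an equivalence, and higher relative Ext vanishes. But $H^2_{\mathrm{DY}}(F;\mathbf 1,\mathbf 1)=H^2(\Gamma,\mathbb F_p)$ contains the class of the nonsplit extension $0\to\mathbb Z/p\to\Gamma\xrightarrow{p}\Gamma\to0$.

## 4. Complements

### The left adjoint

The construction of $T$, $u$ and $\tau$ did not use a half-braiding on $V$. For any $V\in\mathcal D$, write them as $TV$, $u^V$ and $\tau^V$. Put $LV=(TV,\tau^V)$ and $\eta^V=u^V_{\mathbf 1}:V\to TV$.

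**Lemma 4.** *For $\mathsf W\in\mathcal Z(F)$, the map $\alpha\mapsto\eta^V\cdot\alpha$ is a bijection $\operatorname{Hom}_{\mathcal Z(F)}(LV,\mathsf W)\to\operatorname{Hom}_{\mathcal D}(V,W)$. Every morphism $\alpha:LV\to\mathsf W$ satisfies*
$$u^V\cdot\alpha=\eta^V\cdot\alpha\cdot\rho^W. \tag{8}$$

*Proof.* Setting $X=\mathbf 1$ in the first equation of (7) gives $u=\eta\cdot\tau$. This implies (8), and injectivity follows by cancelling $u$.

Given $\varphi:V\to W$, define $\alpha$ by $u\cdot\alpha=\varphi\cdot\rho^W$. Evaluating at $\mathbf 1$ gives $\eta\cdot\alpha=\varphi$. Moreover
$$u\cdot\tau\cdot\alpha=-d(u\cdot\alpha)=\varphi\cdot\rho^W\cdot\rho^W=u\cdot\alpha\cdot\rho^W,$$
so $\alpha$ is a morphism of $\mathcal Z(F)$. ∎

Thus $L$ is left adjoint to the forgetful functor, with unit $\eta$ and with counit the map $\varepsilon$ of (7). In particular each $LV$ is relatively projective, and covering successive kernels by $\varepsilon$ produces relatively projective resolutions.

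For $\varphi:V\to V'$, write $T\varphi$ for the map underlying $L\varphi$. Equation (8) gives
$$u^V\cdot T\varphi=\varphi\cdot u^{V'}. \tag{9}$$

### The isomorphism of complexes

Let $G\mathsf V=LV$. The bar resolution of $\mathsf V$ has terms $G^{n+1}\mathsf V$ and differentials
$$b_n=\sum_{i=0}^n(-1)^iG^{n-i}(\varepsilon_{G^i\mathsf V}):G^{n+1}\mathsf V\to G^n\mathsf V .$$
Put $u^{(i)}=u^{T^{i-1}V}$ and $w_n=u^{(1)}\cdot\ldots\cdot u^{(n)}\in C^n(V,T^nV)$, with $w_0=\mathrm{id}$.

**Theorem B** ([GHS, Thm. 3.11], [FGS, Cor. 4.7]). *The maps*
$$\Phi:\operatorname{Hom}_{\mathcal Z(F)}(G^{n+1}\mathsf V,\mathsf W)\to C^n(V,W),\qquad\Phi(\alpha)=w_n\cdot\eta^{T^nV}\cdot\alpha,$$
*form an isomorphism of complexes.*

*Proof.* The map $\Phi$ is bijective by Lemma 4 and $n$ applications of Lemma 1. By (8),
$$\Phi(\alpha)\cdot\rho^W=w_{n+1}\cdot\alpha. \tag{10}$$
Applying (9) $n-i$ times, and then (7), gives
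$$w_{n+1}\cdot G^{n-i}(\varepsilon_{G^i\mathsf V})=w_i\cdot\rho^{G^i\mathsf V}\cdot u^{(i+1)}\cdot\ldots\cdot u^{(n)} .$$
For $i=0$ this is $\rho^V\cdot w_n$. For $i\ge1$ it is $\partial_iw_n$, because $u^{(i)}\cdot\rho^{G^i\mathsf V}=\partial_1u^{(i)}$ by (7). Hence
$$w_{n+1}\cdot b_n=\rho^V\cdot w_n+dw_n. \tag{11}$$
Let $f=\Phi(\alpha)$. By (10) and (11), followed by (1)–(3),
$$\Phi(b_{n+1}\cdot\alpha)\cdot\rho^W=w_{n+2}\cdot b_{n+1}\cdot\alpha=\rho^V\cdot f\cdot\rho^W+d(f\cdot\rho^W)=\delta f\cdot\rho^W .$$
Setting the last variable equal to $\mathbf 1$ gives $\Phi(b_{n+1}\cdot\alpha)=\delta f$. ∎

### The Yoneda product

Let $\beta:G^{m+1}\mathsf U\to\mathsf V$ and $\alpha:G^{n+1}\mathsf V\to\mathsf W$ be cocycles of the bar complexes. Their Yoneda product is represented by $\beta_n\cdot\alpha$, where $\beta_l:G^{m+l+1}\mathsf U\to G^{l+1}\mathsf V$ are any morphisms with
$$\beta_0\cdot\varepsilon_{\mathsf V}=\beta,\qquad \beta_{l+1}\cdot b_{l+1}=b_{m+l+1}\cdot\beta_l .$$

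**Theorem C** ([FGS, Thm. 4.12]). *These lifts can be chosen so that $\Phi(\beta_n\cdot\alpha)=(-1)^{mn}\,\Phi(\beta)\cdot\Phi(\alpha)$.*

*Proof.* Put $g=\Phi(\beta)$ and $\beta_l=(-1)^{ml}LT^l(\eta^{T^mU}\cdot\beta)$. Then $\beta_0\cdot\varepsilon_{\mathsf V}=\beta$ by adjunction, and (9) gives
$$w_{m+l+1}\cdot\beta_l=(-1)^{ml}g\cdot w_{l+1}, \tag{12}$$
where $w$ is formed from $U$ on the left and from $V$ on the right. Since $\delta g=0$, we have $\rho^U\cdot g+dg=(-1)^mg\cdot\rho^V$. With (1), (11) and (12) this yields
$$
\begin{aligned}
w_{m+l+2}\cdot b_{m+l+1}\cdot\beta_l
&=(-1)^{ml}\bigl(\rho^U\cdot g\cdot w_{l+1}+d(g\cdot w_{l+1})\bigr)\\
&=(-1)^{m(l+1)}g\cdot(\rho^V\cdot w_{l+1}+dw_{l+1})\\
&=w_{m+l+2}\cdot\beta_{l+1}\cdot b_{l+1}.
\end{aligned}
$$
Cancelling the factors of $w_{m+l+2}$ shows that the $\beta_l$ are lifts. Finally, (10) and (12) give
$$\Phi(\beta_n\cdot\alpha)\cdot\rho^W=(-1)^{mn}g\cdot\Phi(\alpha)\cdot\rho^W .$$
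Set the last variable equal to $\mathbf 1$. ∎
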